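\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\hb}{\overline{\mathbb H}}
\newcommand{\ii}{{\mathcal I}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\tprod}{{\textstyle\prod}}

\begin{document}

\title[Bounded meromorphic functions and interpolation]
{Bounded meromorphic functions on the 2-disc\\ and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Koll\'ar's description of the
meromorphic germs that are bounded on the complex 2-disc, conjectured by
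Bickel, Knese, Pascoe and Sola. The main step is one application of
Lagrange's interpolation formula, along curves that are written down
explicitly.
\end{abstract}

\maketitle

This note gives a short proof of the theorem of \cite{kol} that decides when
a meromorphic function is bounded on the 2-disc near a point of the torus
$|x|=|y|=1$. The background of the problem is explained in \cite{bkps}. For
more variables see \cite{bkps2}, and for the ball see \cite{kps}.

A M\"obius transformation in each variable moves the point to the origin and
turns the 2-disc into $\hh^2$, where $\hh\subset\cc$ is the open upper half
plane. Its closure is denoted by $\hb$. The subscript `loc' means
intersection with a small enough neighborhood of the origin. We write
$A\lesssim B$ if $A\leq C\cdot B$ near the origin for some constant $C$, and
$A\asymp B$ if $A\lesssim B\lesssim A$. The question is then: for which
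$f,g\in\cc\{x,y\}$ is $f/g$ bounded on $\hh^2_\loc$?

We use two classical facts about $\cc\{x,y\}$; see \cite[Chaps.6--7]{fis}.
First, two germs without common factors have no common zeros in a punctured
neighborhood of the origin. Second, if $g(0,y)$ has finite order $n$ at
$y=0$, then $g$ has a Newton--Puiseux factorization
$$
g=u(x,y)\cdot\tprod_{j=1}^n\bigl(y+\phi_j(x)\bigr).
$$
Here $u$ is a unit, the $\phi_j$ are convergent power series in some
$x^{1/r}$ without constant term, and the identity holds for every choice of
the root $x^{1/r}$. Everything else is proved below.

The answer is stated in terms of the following normal form for denominators.

\begin{thm}\cite[Thm.2.16]{bkps}\label{normal.thm}
Assume that $g\in\cc\{x,y\}$ has no zeros on
$\hb^2_\loc\setminus\{(0,0)\}$. Then $g(0,y)\not\equiv0$ and, for every $j$,
$$
\phi_j(x)=q_j(x)+x^{m_j}\psi_j(x^{1/r}),
$$
where $m_j\geq2$ is an even integer, $q_j$ is a real polynomial of degree
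$<m_j$ with $q_j(0)=0$ and $q_j'(0)>0$, and $\psi_j$ is holomorphic with
$\im\psi_j(0)>0$.
\end{thm}

\begin{defn}\label{ideal.defn}
For such a $g$ put
$$
\ii(g):=\tprod_{j=1}^n\bigl(y+q_j(x),\,x^{m_j}\bigr)\subset\cc\{x,y\}.
$$
If $g$ is a unit, then $n=0$ and $\ii(g)=\cc\{x,y\}$. Only the class of
$q_j$ modulo $x^{m_j}$ matters, so this agrees with \cite[Defn.2]{kol}, where
$q_j$ may be a power series.
\end{defn}

\begin{thm}\cite[Thm.3]{kol}\label{main.thm}
Let $f,g\in\cc\{x,y\}$ be without common factors, $g\neq0$. The quotient
$f/g$ is bounded on $\hh^2_\loc$ if and only if both of the following hold.
\begin{enumerate}
\item $g$ has no zeros on $\hb^2_\loc\setminus\{(0,0)\}$.
\item $f\in\ii(g)$.
\end{enumerate}
\end{thm}

Sufficiency, and some cases of necessity, are in \cite[Thm.1.2]{bkps}. The
hard part is the necessity of (\ref{main.thm}.2), conjectured in
\cite[Conj.1.3]{bkps}. We know of two earlier proofs. Koll\'ar shows that $f$
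is integral over $\ii(g)$, using real blow-ups and the valuative criterion,
and then applies Zariski's theorem on products of integrally closed ideals
\cite{zar}. Knese \cite{kne} obtains the result as part of an $L^p$ theory.
He writes $\prod_j(y+q_j+ix^{m_j})=A+iB$ with $A,B$ real, and interpolates
along the branches of $A+tB=0$. For this he proves that these branches are
analytic, and that for generic real $t$ they can be matched with the pairs
$(q_j,m_j)$. He then works with intersection multiplicities and a basis of
$\cc\{x,y\}/(A,B)$.

The idea of using Lagrange interpolation in $y$ is taken from
\cite[Sec.2]{kne}, and test curves of the form $y+q_j(x)=tx^{m_j}$ also
appear in \cite{kne}. Our observation is that one can interpolate along these
test curves themselves, and then each term of Lagrange's formula visibly lies
in $\ii(g)$. No branches have to be found or matched, and no dimensions are
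counted. The next example shows the whole argument.

\begin{exmp}\label{two.exmp}
Set $z:=y+x$ and $g:=(z+ix^2)(z+ix^4)$, so $\ii(g)=(z,x^2)(z,x^4)$. (In
\cite[Sec.2]{kne} this $g$ shows that the matching can fail for special $t$.)
Let $f_1(x)$ and $f_2(x)$ be the restrictions of $f$ to the real curves
$z=x^2$ and $z=x^4$. Along these, $g$ vanishes to order 4 and 6. So, if $f/g$
is bounded, then $x^4\mid f_1$ and $x^6\mid f_2$. Lagrange's formula reads
$$
f=h\cdot(z-x^2)(z-x^4)+\frac{f_1(x)}{x^2-x^4}\,(z-x^4)
+\frac{f_2(x)}{x^4-x^2}\,(z-x^2)
$$
with $h$ holomorphic. The first fraction is divisible by $x^2$ and the second
by $x^4$. Thus all three summands are in $\ii(g)$.
\end{exmp}

In general we need only that the curves are not too tangent to each other.

\begin{thm}\label{interp.thm}
Let $m_1,\dots,m_n$ be positive integers and $a_1,\dots,a_n\in\cc\{x\}$
series without constant term. Assume that
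$$
a_k\not\equiv a_j \pmod{x^{m_j+1}}\qtq{whenever} k\neq j.
\eqno{(*)}
$$
Set
$$
P:=\tprod_j(y-a_j),\qquad P_k:=\tprod_{j\neq k}(y-a_j),\qquad
W:=\tprod_j\bigl(|y-a_j|+|x|^{m_j}\bigr).
$$
For $f\in\cc\{x,y\}$ the following are equivalent.
\begin{enumerate}
\item $f\in\prod_j(y-a_j,\,x^{m_j})$.
\item $|f|\lesssim W$ on $\cc^2_\loc$.
\item $|f|\lesssim W$ on each of the $n$ arcs
$\bigl\{(x,a_k(x)):0<x<\epsilon\bigr\}$.
\item $f\in(P,\,x^{m_1}P_1,\dots,x^{m_n}P_n)$.
\end{enumerate}
\end{thm}

We prove this first. Next we reprove the two results of \cite{bkps} on which
both earlier proofs also rely: Theorem~\ref{normal.thm} and an estimate for
$|g|$. No novelty is claimed for these. The pieces are put together in
Paragraph~\ref{main.say}.

\begin{say}[Proof of Theorem~\ref{interp.thm}]\label{interp.say}
The generators in (\ref{interp.thm}.4) lie in the product ideal, and the
obvious generators of the product ideal have absolute value $\leq W$. This
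gives (\ref{interp.thm}.4) $\Rightarrow$ (\ref{interp.thm}.1) $\Rightarrow$
(\ref{interp.thm}.2), and (\ref{interp.thm}.2) $\Rightarrow$
(\ref{interp.thm}.3) is trivial.

Assume (\ref{interp.thm}.3). By $(*)$ we have $|x|^{m_j}\lesssim|a_k-a_j|$
for $j\neq k$. Therefore, for small $x>0$,
$$
|f(x,a_k(x))|\ \lesssim\ |x|^{m_k}\,
\tprod_{j\neq k}\bigl(|a_k-a_j|+|x|^{m_j}\bigr)
\ \lesssim\ |x|^{m_k}\,\tprod_{j\neq k}|a_k-a_j|.
$$
So the meromorphic germ of one variable
$$
c_k(x):=\frac{f(x,a_k(x))}{x^{m_k}P_k(x,a_k(x))}
$$
is bounded as $x\to0^+$, hence it is holomorphic. Since $P_\ell$ vanishes on
the curve $y=a_k(x)$ for $\ell\neq k$, the holomorphic germ
$$
F:=f-\tsum_k\,c_k(x)\,x^{m_k}P_k
$$
vanishes on all $n$ of these curves. Using $y-a_1$ as a coordinate, we see
that it divides $F$. The quotient still vanishes on the other curves, because
the $a_k$ are distinct. Repeating this, we get that $P$ divides $F$, which
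proves (\ref{interp.thm}.4). \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{normal.thm}]\label{normal.say}
By assumption $g(0,y)\neq0$ for small real $y\neq0$, so the factorization
exists. Fix $\phi=\phi_j$. The points $(x,-\phi(x))$ are zeros of $g$, hence
$$
\im\phi(x)>0\qtq{for small $x\in\hb\setminus\{0\}$ and every choice of
$x^{1/r}$.}
\eqno{(\ref{normal.say}.1)}
$$
In particular $\phi\notin\rr\{x\}$. Let $cx^m$ be the first term of $\phi$
that is not a real multiple of an integer power of $x$, and let $q\in\rr[x]$
be the sum of the preceding terms.

For $k\in{\mathbb Z}$ and $\rho>0$ take $x^{1/r}=\rho^{1/r}e^{i\pi k/r}$.
Then $x$ and $q(x)$ are real. Dividing (\ref{normal.say}.1) by $\rho^m$ and
letting $\rho\to0$, we get
$$
\im(c\zeta^k)\geq0\qtq{for all $k$, where} \zeta:=e^{i\pi m}.
$$
Note that $\zeta$ is a root of unity. If $\zeta\neq1$, these numbers add up
to 0 over a period, so they all vanish. Then $c$ and $\zeta$ are real and $m$
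is an integer, contrary to the choice of $cx^m$. Thus $\zeta=1$, that is, $m$
is an even integer. Hence $c$ is not real, and so $\im c>0$.

It follows that the leading term $bx^\ell$ of $\phi$ has an integer exponent
$\ell\geq1$. Taking $x=\rho e^{i\theta}$ in (\ref{normal.say}.1) and letting
$\rho\to 0$ gives $\im(be^{i\ell\theta})\geq0$ for $0\leq\theta\leq\pi$. This
forces $\ell=1$ and $b>0$. Since $m\geq2$, we have $q'(0)=b>0$. \qed
\end{say}

\begin{say}[The size of $g$]\label{size.say}
For $g$ as in Theorem~\ref{normal.thm} we claim that
$$
|g|\asymp\tprod_j\bigl(|y+q_j(x)|+|x|^{m_j}\bigr)\qtq{on}\hb^2_\loc.
\eqno{(\ref{size.say}.1)}
$$
We treat one factor at a time and drop the index $j$. Let $x\to0$ in $\hb$.
Since $q$ is real, $\im q(x)=\bigl(q'(0)+o(1)\bigr)\im x$. Since $m$ is even
and $x^2-|x|^2=2ix\im x$, we have $x^m=|x|^m+o(1)\im x$. Therefore
$$
\im\phi(x)=\bigl(q'(0)+o(1)\bigr)\im x+\bigl(\im\psi(0)+o(1)\bigr)|x|^m
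\ \gtrsim\ |x|^m.
$$
For $y\in\hb$ this gives $|y+\phi(x)|\geq\im\phi(x)\gtrsim|x|^m$. As
$|\phi(x)-q(x)|\lesssim|x|^m$, the triangle inequality now shows that
$|y+\phi(x)|\asymp|y+q(x)|+|x|^m$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.say}
By continuity, $f/g$ is bounded on $\hh^2_\loc$ iff $|f|\lesssim|g|$ on
$\hb^2_\loc$. In that case every zero of $g$ in $\hb^2_\loc$ is also a zero
of $f$. Since $f,g$ have no common factors, (\ref{main.thm}.1) follows. So in
both directions we may assume (\ref{main.thm}.1).

Choose $N>0$ larger than the absolute values of all coefficients of all the
$q_j$, and set
$$
a_j(x):=(N+j)\,x^{m_j}-q_j(x).
$$
The coefficient of $x^{m_j}$ in $a_j$ is $N+j$. For $k\neq j$, the
coefficient of $x^{m_j}$ in $a_k$ is either $N+k$ or less than $N$. Thus
$(*)$ holds and Theorem~\ref{interp.thm} applies. Since $y-a_j$ and $y+q_j$
differ by a constant multiple of $x^{m_j}$, Definition~\ref{ideal.defn} and
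(\ref{size.say}.1) become
$$
\ii(g)=\tprod_j(y-a_j,\,x^{m_j})\qtq{and}|g|\asymp W\ \mbox{ on }\hb^2_\loc.
$$

If $f\in\ii(g)$, then $|f|\lesssim|g|$ on $\hb^2_\loc$ by
(\ref{interp.thm}.2). Conversely, assume that $|f|\lesssim|g|$ on
$\hb^2_\loc$. The $a_k$ are real, so the arcs in (\ref{interp.thm}.3) lie in
$\rr^2\subset\hb^2$. Hence (\ref{interp.thm}.3) holds, and $f\in\ii(g)$. \qed
\end{say}

\begin{rem}\label{more.rem}
The proof gives somewhat more. Let $g$ be as in Theorem~\ref{normal.thm}, and
let $f$ be arbitrary. Then $f/g$ is bounded on $\hh^2_\loc$ as soon as it is
bounded on the $n$ real arcs in (\ref{interp.thm}.3). In particular,
boundedness on $\rr^2_\loc$ is enough, which is the form of the theorem
proved in \cite{kne}. By (\ref{interp.thm}.4), the ideal $\ii(g)$ has $n+1$
explicit generators. Finally, the implication (\ref{interp.thm}.2)
$\Rightarrow$ (\ref{interp.thm}.1) says that $\ii(g)$ is integrally closed,
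which is the case of Zariski's theorem used in \cite{kol}.
\end{rem}

\begin{rem}\label{dim.rem}
The direct analog of Theorem~\ref{main.thm} fails in three variables
\cite[Rem.15]{kol}. Our argument depends on $x$ being a single variable,
since this is what makes the bounded germs $c_k$ holomorphic. By contrast,
$x_1x_2/(x_1^2+x_2^2)$ is bounded on $\rr^2\setminus\{(0,0)\}$ but not
holomorphic.
\end{rem}

\begin{thebibliography}{BKPS25}

\bibitem[BKPS24]{bkps}
K.~Bickel, G.~Knese, J.~E. Pascoe, and A.~Sola, \emph{Local theory of stable
polynomials and bounded rational functions of several variables}, Ann. Polon.
Math. (2024), doi:10.4064/ap240229-9-9; arXiv:2109.07507.

\bibitem[BKPS25]{bkps2}
K.~Bickel, G.~Knese, J.~E. Pascoe, and A.~Sola, \emph{Stable polynomials and
admissible numerators in product domains}, Bull. Lond. Math. Soc.
\textbf{57} (2025), no.~2, 377--394.

\bibitem[Fis01]{fis}
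G.~Fischer, \emph{Plane algebraic curves}, Student Mathematical Library,
vol.~15, American Mathematical Society, Providence, RI, 2001.

\bibitem[Kne24]{kne}
G.~Knese, \emph{Boundary local integrability of rational functions in two
variables}, arXiv:2404.05042, 2024.

\bibitem[KPS26]{kps}
G.~Knese, J.~E. Pascoe, and A.~Sola, \emph{Stable polynomials and bounded
rational functions in the unit ball}, arXiv:2602.21051, 2026.

\bibitem[Kol22]{kol}
J.~Koll\'ar, \emph{Bounded meromorphic functions on the complex 2-disc},
arXiv:2202.04043, 2022.

\bibitem[Zar38]{zar}
O.~Zariski, \emph{Polynomial ideals defined by infinitely near base points},
Amer. J. Math. \textbf{60} (1938), no.~1, 151--204.

\end{thebibliography}

\end{document}
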